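\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath}

\newcommand{\eps}{\epsilon}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\Z}{\mathbb{Z}}

\newenvironment{proof}{\smallskip\noindent{\bf Proof:}}%
        {\hspace*{\fill}$\Box$\par}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1:}}%
        {\hspace*{\fill}$\Box$\par}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Testing $C_4$-freeness and $C_5$-freeness in bounded-arboricity graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eden, Levi and Ron (\emph{ICALP 2024}) proved that one-sided error testing of $C_k$-freeness, for $k\in\{4,5\}$, has query complexity $\widetilde{\Theta}(n^{1/4})$ in $n$-vertex graphs of constant arboricity. We give a short, self-contained proof that treats both values of $k$ at once and removes the logarithmic factor.
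\begin{enumerate}
\item For the upper bound, it suffices to take $O(n^{1/4})$ random walks of length $k-2$ from each of a constant number of vertices. The analysis is a single application of the birthday paradox.
\item The lower bound of $\Omega(n^{1/4})$, which holds for two-sided error as well, is a direct reduction from deciding whether two lists of $\Theta(\sqrt{n})$ numbers have the same elements or are disjoint.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a short cycle is among the most basic subgraph detection tasks. In its property testing version, an algorithm has query access to a graph, and it should find a cycle of length $k$, denoted $C_k$, whenever destroying all such cycles requires deleting more than an $\eps$-fraction of the edges. How many queries does this take?

For fixed $k$ and $\eps$, the answer is a constant when all degrees are bounded~\cite{GR}. When only the average degree is bounded, triangles already require $\Omega(\sqrt{n})$ queries~\cite{AKKR}. Graphs of bounded arboricity lie between these two classes: all their subgraphs are sparse, but individual degrees may be large. Levi~\cite{Levi} showed that the polynomial dependence on $n$ disappears for triangles in such graphs. Eden, Levi and Ron~\cite{ELR} then showed that it returns for $C_4$ and $C_5$, which answered a question of Goldreich~\cite{Gol}, and that the right exponent is $1/4$. The purpose of this paper is to give a simpler proof of their theorem.

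\subsection{Our results}

As in~\cite{ELR}, the number of edges is assumed to be $\Omega(n)$. The model is defined in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:main}
Fix $k\in\{4,5\}$, $\alpha\geq 2$ and $0<\eps<1/k$. One-sided error testing of $C_k$-freeness in $n$-vertex graphs of arboricity at most $\alpha$ has query complexity $\Theta(n^{1/4})$.
\end{theorem}

This is~\cite[Theorem 1]{ELR} with $\Theta$ in place of $\widetilde{\Theta}$. (Graphs of arboricity $1$ have no cycles.) It follows from the next two statements.

\begin{theorem}\label{thm:ub}
For $k\in\{4,5\}$ and every $0<\eps<1$, $C_k$-freeness of $n$-vertex graphs of constant arboricity can be tested with one-sided error using $O(n^{1/4}/\eps^{k-1})$ degree and neighbor queries.
\end{theorem}

\begin{theorem}\label{thm:lb}
For $k\in\{4,5\}$ and every $0<\eps<1/k$, testing $C_k$-freeness of $n$-vertex graphs of arboricity at most $2$ requires $\Omega(n^{1/4})$ queries, even if two-sided error and pair queries are allowed.
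\end{theorem}

The powers of $1/\eps$ in Theorem~\ref{thm:ub} are the same as in~\cite{ELR}. That paper also has separate results on longer cycles and on non-constant arboricity, which we do not reprove. In particular, for $k=4$ our bound grows with the arboricity as $\alpha^{5/4}$, whereas theirs is linear in $\alpha$.

\subsection{A high-level discussion of the algorithm and the lower bound}

In this subsection $\eps$ and $\alpha$ are constants.

\paragraph{The algorithm.}
Our starting point is that of~\cite{ELR}. A graph that is far from $C_k$-free contains $\Omega(n)$ edge-disjoint $k$-cycles on which no two consecutive vertices have large degree. One samples an endpoint $v$ of a random edge and looks for two paths from $v$ that meet.

The proof in~\cite{ELR} now introduces a second degree threshold, of order $\sqrt{n}$, and uses a different procedure and a different analysis on each side of it. Both cases prune the cycles iteratively. The high-degree case also needs a variance computation over dyadic buckets, which is the source of the logarithmic factor. The adaptation to $C_5$ is sketched separately. The authors note that random walks alone would suffice for $C_4$, but with a more involved analysis.

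We avoid these steps by choosing from which end each cycle is viewed. A cycle consists of two paths, with $2$ and $k-2$ edges, whose inner vertices have small degree. We assign the cycle to the end $v$ of \emph{smaller} degree, and regard the other end as its ``birthday''. If the cycles assigned to $v$ have $r$ different birthdays, then $r\leq d(v)$, so the graph has $r$ vertices of degree at least $r$. Hence $r=O(\sqrt{n})$, whatever the degree of $v$. For a typical $v$, a constant fraction of the walks from $v$ follow one of its paths. So after $O(\sqrt{r})=O(n^{1/4})$ walks we expect a path of each kind with the same birthday, and these two paths close a $C_k$.

\paragraph{The lower bound.}
Our hard graphs are variants of those in~\cite{ELR}. They have $\Theta(\sqrt{n})$ hubs joined by short paths, and either no two paths have the same ends or the paths come in parallel pairs. In~\cite{ELR} the graphs are randomly relabeled, and the proof follows two processes that generate them during the interaction with the tester. We instead fix the labels and let the $j$th path out of hub $a_i$ end at hub $b_{i+f(j)}$, for a hidden list $f$ of length $\Theta(\sqrt{n})$. Any query to the graph can then be answered by reading one entry of $f$. What remains is a birthday bound for lists.

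\subsection{Related work}

The closest work is~\cite{ELR}, and the ingredients we take from it are indicated above. Our way of sampling an edge is essentially theirs; see also~\cite{ER-sample}. Charging a subgraph to a vertex of small degree is a classical idea in subgraph listing~\cite{CN}, and the fact that a vertex has $O(\sqrt{m})$ neighbors of larger degree is used for sublinear triangle counting in~\cite{ELRS}. Here we apply this fact to the non-adjacent ends of a pair of paths. Claim~\ref{clm:birthday} is an easy instance of the birthday lemmas of Dolev and Ron~\cite{DR} and of Chen, Fei and Patel~\cite{CFP}. Fei~\cite{Fei} builds on such lemmas to test $C_4$-freeness from edge samples, which is a different model.

Proving a lower bound by simulating graph queries follows~\cite{BBM,ER-lb}, and collision problems have been used for subgraph-freeness in directed graphs (see~\cite{AMSS}). Our list problem is known as \emph{set equality} (see~\cite{Mid}). The comparison of probabilities in Claim~\ref{clm:lists} is standard, for example in cryptography~\cite{Pat}, and defining a graph by shifts is the usual construction of a cyclic lift~\cite{GT}.

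Following~\cite{ELR}, Lachish, Levi, Newman and Reidl~\cite{LLNR} characterized the properties of bounded-arboricity graphs that are testable with one-sided error and a constant number of random-neighbor queries. In that weaker model they obtain a one-sided $\Omega(n^{1/4})$ bound for $C_4$, also from two sets of hubs joined by pairs of paths. Constant-query testers for more restricted sparse classes appear in~\cite{CS,AGLLR,HKMPV}. We do not know of an earlier proof of Theorem~\ref{thm:ub} without a logarithmic factor.

\subsection{Organization}

Section~\ref{sec:prel} fixes the model. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. Neither proof uses a result from the works cited above.

\section{Preliminaries}\label{sec:prel}

Throughout, $k\in\{4,5\}$ and $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges. The degree of $v$ is $d(v)$. The graph has \emph{arboricity} at most $\alpha$ if $E$ is a union of $\alpha$ forests. In that case every $S\subseteq V$ spans at most $\alpha|S|$ edges, and in particular $m\leq\alpha n$. The assumption $m=\Omega(n)$ means that $m\geq\beta n$ for a fixed constant $0<\beta\leq 1$.

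We use the general graph model~\cite{PR,KKR}. An algorithm knows $V$, $\eps$ and $\alpha$. It may ask for the degree of a vertex, for the $j$th neighbor $nbr(v,j)$ of a vertex $v$, or whether a given pair is an edge. The graph is \emph{$\eps$-far} from $C_k$-free if more than $\eps m$ edges must be deleted to destroy all its $k$-cycles. A \emph{tester} accepts $C_k$-free graphs and rejects $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $C_k$-free graph.

We need the textbook splitting property of the Poisson distribution~\cite{King}. Suppose that the number of independent samples taken from some distribution is itself a Poisson variable with mean $s$. Then the numbers of samples that fall in pairwise disjoint events are independent, and an event of probability $p$ is missed with probability $e^{-sp}$.

\section{An upper bound of $O(n^{1/4})$ for testing $C_4$-freeness and $C_5$-freeness}\label{sec:ub}

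In the algorithm below, each step of a random walk moves to a uniformly selected neighbor, at the cost of one degree query and one neighbor query.

\medskip\noindent
\textsf{Test-by-walks}($k,n,\eps,\alpha$)
\begin{enumerate}
\item Set $\theta=\lceil 4\alpha/\eps\rceil$ and $s=40\,\theta^{k-3}(2\alpha n)^{1/4}/\eps$.
\item Perform $t=\lceil 200/\eps\rceil$ independent rounds of the following steps.
\begin{enumerate}
\item\label{step:vertex} Draw uniform pairs $(x,j)\in V\times\{1,\dots,\theta\}$ until $j\leq d(x)$, and let $v=nbr(x,j)$.
\item\label{step:walks} Draw $N$ from the Poisson distribution with mean $s$, and take $N$ independent random walks of length $k-2$ from $v$.
\item If the edges traversed by these walks contain a $C_k$, then reject.
\end{enumerate}
\item If no round rejected, then accept.
\end{enumerate}

We begin with the form of the birthday paradox that we need.

\begin{claim}\label{clm:birthday}
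Let $A_1,B_1,\dots,A_r,B_r$, where $r\geq 1$, be pairwise disjoint events, with $\Pr[A_i],\Pr[B_i]\geq p_i\geq 0$ and $s\sum_i p_i\geq\sqrt{r}$. Take a Poisson number of independent samples, with mean $s$. With probability at least $1/5$, there is an $i$ such that both $A_i$ and $B_i$ are hit.
\end{claim}

\begin{proof}
Let $z_i=sp_i$. By Cauchy--Schwarz, $\sum_i z_i^2\geq 1$, and hence $\sum_i\min\{1,z_i\}^2\geq 1$. By the splitting property, the events ``$A_i$ and $B_i$ are both hit'' are independent, and the $i$th has probability at least $(1-e^{-z_i})^2\geq\min\{1,z_i\}^2/4$. So the probability that none of them occurs is at most $e^{-1/4}<4/5$.
\end{proof}

\medskip
Call a vertex \emph{light} if its degree is at most $\theta$, and \emph{heavy} otherwise. There are at most $2m/\theta$ heavy vertices, so
\begin{equation}\label{eq:heavy}
\text{the number of edges with two heavy endpoints is at most } 2\alpha m/\theta\leq\eps m/2\;.
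\end{equation}

For the next two claims, suppose that $G$ is $\eps$-far from $C_k$-free. Let $\calC$ be a maximal collection of edge-disjoint $k$-cycles that avoid the edges counted in~\eqref{eq:heavy}. Deleting those edges and the edges of $\calC$ leaves no $C_k$. Thus $\eps m/2+k|\calC|>\eps m$, which gives $|\calC|>\eps m/10$.

Consider a cycle in $\calC$. No two of its heavy vertices are consecutive, and $k\in\{4,5\}$, so we can fix two non-consecutive vertices on it such that all its other vertices are light. Call the one of smaller degree the \emph{root} and the other the \emph{target}, breaking ties arbitrarily. The cycle consists of two paths from the root to the target: a \emph{short side} with $2$ edges and a \emph{long side} with $k-2$ edges. (For $k=4$ these two names are assigned arbitrarily.)

Let $w(v,u)$ be the number of cycles in $\calC$ with root $v$ and target $u$, and let $w(v)=\sum_u w(v,u)$. Since the cycles are edge-disjoint, the $2w(v)$ sides that start at $v$ have distinct first edges. A non-isolated vertex $v$ is \emph{good} if $w(v)\geq\eps d(v)/40$.

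\begin{claim}\label{clm:good}
The vertex selected in Step~\ref{step:vertex} is good with probability at least $\eps/20$.
\end{claim}

\begin{proof}
The final pair $(x,j)$ is uniform over a set of at most $2m$ pairs. A vertex $v$ has at least $2w(v)$ light neighbors, and each of them contributes a pair that leads to $v$. So $v$ is selected with probability at least $w(v)/m$. The vertices that are not good are the roots of at most $\sum_v\eps d(v)/40=\eps m/20$ cycles. Hence the sum of $w(v)$ over the good vertices is at least $|\calC|-\eps m/20\geq\eps m/20$.
\end{proof}

\begin{claim}\label{clm:walks}
If $v$ is good, then the walks in Step~\ref{step:walks} reveal a $C_k$ with probability at least $1/5$.
\end{claim}

\begin{proof}
Let $T=\{u:w(v,u)>0\}$ and $r=|T|\geq 1$. Every $u\in T$ satisfies $d(u)\geq d(v)\geq w(v)\geq r$. Summing over $T$ gives
\begin{equation}\label{eq:few}
r^2\leq 2m\leq 2\alpha n\;.
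\end{equation}

For $u\in T$, let $A_u$ be the event that a walk from $v$ begins with the short side of some cycle with root $v$ and target $u$. Define $B_u$ in the same way for long sides. A side has at most $k-3$ inner vertices, all light, so the walk follows it with probability at least $1/(d(v)\theta^{k-3})$. Different sides have different first edges. Therefore the $2r$ events are pairwise disjoint, and $A_u$ and $B_u$ each have probability at least $p_u=w(v,u)/(d(v)\theta^{k-3})$. Since $v$ is good, \eqref{eq:few} gives
\[
s\sum_{u\in T}p_u=\frac{s\,w(v)}{d(v)\,\theta^{k-3}}\geq(2\alpha n)^{1/4}\geq\sqrt{r}\;.
\]
By Claim~\ref{clm:birthday}, with probability at least $1/5$ the walks traverse a short side $(v,y,u)$ and a long side with the same target $u$.

These two paths are edge-disjoint, whether or not they come from the same cycle. Every inner vertex of the long side is next to $v$ or to $u$ on that side. So $y$ is not one of them, as otherwise the paths would share the edge $vy$ or $yu$. Their union is thus a cycle of length $2+(k-2)=k$.
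\end{proof}

\medskip
\begin{proofof}{Theorem~\ref{thm:ub}}
The algorithm rejects only after finding a $C_k$. If $G$ is $\eps$-far from $C_k$-free, then by Claims~\ref{clm:good} and~\ref{clm:walks} each round finds one with probability at least $\eps/100$. All $t$ rounds fail with probability at most $e^{-2}<1/6$.

By~\eqref{eq:heavy}, at least $m/2$ edges have a light endpoint, so Step~\ref{step:vertex} draws at most $2n\theta/m\leq 2\theta/\beta$ pairs in expectation. The expected number of queries is therefore at most
\[
Q=t\,(2\theta/\beta+1+6s)=O(n^{1/4}/\eps^{k-1})\;.
\]
To obtain a worst-case bound, stop and accept if more than $6Q$ queries are needed. The error remains one-sided, and by Markov's inequality the failure probability grows by at most $1/6$.
\end{proofof}

\section{A lower bound of $\Omega(n^{1/4})$ for testing $C_4$-freeness and $C_5$-freeness}\label{sec:lb}

Let $n$ be sufficiently large, and let $h=\Theta(\sqrt{n})$ be the largest integer with $4h+2(k-2)h^2\leq n$. A \emph{list} is a function $f:\{1,\dots,2h\}\to\Z_{2h}$. It is \emph{paired} if it maps each of the two halves $\{1,\dots,h\}$ and $\{h+1,\dots,2h\}$ bijectively onto the same set $S$.

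Given a list $f$, define a graph $G_f$ as follows. There are \emph{hubs} $a_i$ and $b_i$ for all $i\in\Z_{2h}$. For every $i\in\Z_{2h}$ and $j\in\{1,\dots,2h\}$, there is a path
\[
P_{i,j}\ \text{ from } a_i \text{ to } b_{i+f(j)}\,,\quad\text{with $2$ edges if $j\leq h$ and $k-2$ edges if $j>h$.}
\]
Each path has its own inner vertices, and isolated vertices are added to reach a total of $n$. The names of the vertices do not depend on $f$. The $j$th neighbor of $a_i$ is the one on $P_{i,j}$, and the $j$th neighbor of $b_i$ is the one on $P_{i-f(j),j}$. An inner vertex lists first its neighbor in the direction of the $a$-hub.

The graph has $m=2kh^2\geq n$ edges. Its arboricity is at most $2$: the last edges of the paths form disjoint stars centered at the $b_i$, and the other edges form disjoint trees, one for each $a_i$.

\begin{claim}\label{clm:reduction}
If $f$ is a bijection, then $G_f$ is $C_k$-free. If $f$ is paired, then $G_f$ is $\eps$-far from $C_k$-free for every $\eps<1/k$. For every $f$, a query to $G_f$ can be answered by reading at most one entry of $f$.
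\end{claim}

\begin{proof}
If $f$ is a bijection, then no two paths have the same ends. Every cycle then consists of at least four paths and has length at least $8$. If $f$ is paired, then each $j\leq h$ has a unique partner $j'>h$ with $f(j')=f(j)$. The $k$-cycles $P_{i,j}\cup P_{i,j'}$ partition the edges, so at least $m/k$ edges must be deleted.

The degrees ($2h$, $2$ or $0$) do not depend on $f$. The entry $f(j)$ determines the $j$th neighbor of every hub, and both neighbors of every inner vertex of $P_{i,j}$. This handles neighbor queries, and also pair queries that involve an inner vertex. All other pairs are non-edges.
\end{proof}

\medskip
Let $\calD_0$ be the uniform distribution over bijections. Let $\calD_1$ be the distribution over paired lists obtained by choosing a uniform $h$-element set $S\subseteq\Z_{2h}$ and two independent uniform bijections from the halves onto $S$.

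\begin{claim}\label{clm:lists}
If an algorithm $\calA$ reads at most $\sqrt{h/2}$ entries of $f$, then
\[
\Pr_{f\sim\calD_1}[\calA\text{ accepts}]\geq\frac34\cdot\Pr_{f\sim\calD_0}[\calA\text{ accepts}]\;.
\]
\end{claim}

\begin{proof}
By averaging over its coins, we may assume that $\calA$ is deterministic. Fix a run of $\calA$ that is possible under $\calD_0$. It reads $\ell\leq\sqrt{h/2}$ distinct entries, say $\ell_1$ in the first half and $\ell_2$ in the second, and sees $\ell$ distinct values. This run occurs exactly when $f$ takes these values at these entries.

Write $(x)_\ell=x(x-1)\cdots(x-\ell+1)$. Under $\calD_0$ the run has probability $1/(2h)_\ell$. Under $\calD_1$ the set $S$ contains the $\ell$ values with probability $(h)_\ell/(2h)_\ell$. Given this, the two bijections agree with the run with probability $1/((h)_{\ell_1}(h)_{\ell_2})\geq h^{-\ell}$. The ratio of the probability under $\calD_1$ to that under $\calD_0$ is thus at least
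\[
\frac{(h)_\ell}{h^\ell}=\prod_{i=0}^{\ell-1}\Big(1-\frac{i}{h}\Big)\geq 1-\frac{\ell^2}{2h}\geq\frac34\;.
\]
Summing over the accepting runs proves the claim.
\end{proof}

\medskip
\begin{proofof}{Theorem~\ref{thm:lb}}
Suppose that a tester makes at most $\sqrt{h/2}$ queries. By Claim~\ref{clm:reduction}, running it on $G_f$ gives an algorithm that reads at most $\sqrt{h/2}$ entries of $f$. This algorithm accepts with probability at least $2/3$ under $\calD_0$ and at most $1/3$ under $\calD_1$, contradicting Claim~\ref{clm:lists}. Every tester therefore makes more than $\sqrt{h/2}=\Omega(n^{1/4})$ queries.
\end{proofof}

\end{document}
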